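\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ob}{\mathcal{O}}

\begin{document}

\title{A Complete Coset Construction for Relativistic Fluids, Superfluids, Solids and Supersolids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the coset construction for relativistic fluids to their full, infinite-dimensional symmetry group and to all orders in derivatives. For fluids, superfluids, solids and supersolids we prove that it yields every local invariant action, and we classify the Wess-Zumino terms in every spacetime dimension $D$. Fluids have none in $D\geq4$ and exactly one in $D=3$. In $D=2$ a charged fluid has an infinite tower, of which the known anomaly term is the first member. We also show that $(3+1)$-dimensional anomalous hydrodynamics at nonzero temperature does not follow from any ordinary (single-copy) action, whatever its fields and internal symmetries.
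\end{abstract}

\maketitle

\section{Introduction}

At long distances a fluid or a solid is described by a few fields whose dynamics is largely fixed by symmetry. Treating these fields as Goldstone bosons has led to effective actions for solids \cite{Leutwyler}, superfluids \cite{Son02,Nicolis11}, supersolids \cite{Son05} and ordinary fluids \cite{DGNR,DHNS}. To rely on such an action one must know that no allowed term has been left out. This includes the Wess-Zumino (WZ) terms, which the symmetries change by a total derivative.

Nicolis, Penco and Rosen \cite{NPR} derived the lowest-order actions of all these media from a coset construction. For fluids they replaced the infinite-dimensional internal symmetry by a finite-dimensional subgroup. They recovered the WZ term that describes the anomaly of a $(1+1)$-dimensional fluid \cite{DHN}, and asked for its counterpart in the $(3+1)$-dimensional hydrodynamics of Son and Sur\'owka \cite{SS}. They suggested that finding it might require giving up the infinite-dimensional symmetries.

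The most extensive search since then is that of Delacr\'etaz, Nicolis, Penco and Rosen \cite{DNPR}, who enumerated by computer the WZ terms of the finite-dimensional cosets in $D\leq4$. Their list contains the Hall viscosity term of Geracie and Son \cite{GS}, but no term for the four-dimensional anomaly. They pointed out two ways in which it could be incomplete. The truncated coset cannot detect a WZ term that happens to be exactly invariant under the subgroup, and the coset method was not known to be exhaustive for broken spacetime symmetries. Anomalous transport has meanwhile been obtained from Schwinger-Keldysh actions, in which fields and sources are doubled \cite{HLR,GLR}. Haehl, Loganayagam and Rangamani \cite{HLR} were led to the doubling because their single-copy action, which has the full fluid symmetry, gives the wrong Ward identities. That leaves open whether other fields or fewer symmetries could do better.

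Our goal is to settle these questions. We carry out the coset construction with no truncation, prove that it is exhaustive, and compute all WZ terms in all dimensions and at all orders in derivatives. The outcome is Table~\ref{tab}. In $D=2$ the truncation misses infinitely many terms, which we give in closed form. We then show that the four-dimensional anomaly is obstructed for a reason independent of internal symmetry: the quadratic response of anomalous hydrodynamics violates a reciprocity relation that every ordinary action obeys.

\begin{table}[b]
\begin{tabular}{lcccc}
\hline\hline
 & $D=2$ & $D=3$ & $D=4$ & $D\geq5$\\
\hline
charged fluid & $\infty$ & 1 & 0 & 0\\
neutral fluid & 2 & 1 & 0 & 0\\
superfluid, $T\neq0$ & 4 & 2 & 1 & 1\\
superfluid, $T=0$ & 2 & 1 & 1 & 1\\
solid & 2 & 0 & 0 & Sec.~\ref{solids}\\
supersolid & 4 & 2 & 1 & Sec.~\ref{solids}\\
\hline\hline
\end{tabular}
\caption{Number of independent WZ terms, including tadpoles and terms that are Lorentz invariant only up to a total derivative. The $D\leq4$ entries of the last three rows agree with the coset counts of \cite{DNPR}.}
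\label{tab}
\end{table}

Several of our tools are borrowed. Our gauge fixing is a moving frame in the sense of \cite{OP}; a different coset treatment of the fluid symmetries, designed for dissipative systems, appears in \cite{Landry}. The relation between WZ terms and cohomology is familiar from \cite{DW,GHJT}, and our completeness proof follows the strategy used for invariant variational problems in \cite{AP,TV}. We compute the cohomology by descent equations, as in gauge theory \cite{BBH}. For divergence-free vector fields, the cohomology in low degrees is a classical subject \cite{GuSh,Fuks}, and the related problem of central extensions is treated in \cite{JRV}. We derive directly the degrees that we need.

We begin with the charged fluid and obtain the other media by reducing the symmetry. Spacetime is flat, with mostly-plus metric. Solids are isotropic, no discrete symmetries are imposed, and invariance always means invariance off shell.

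\section{Symmetries and Local Actions}

In $D=d+1$ dimensions a charged fluid is described by $d$ comoving coordinates $\phi^I$ and a phase $\psi$ (the $\phi^0$ of \cite{NPR}), with equilibrium values $\phi^I=x^I$ and $\psi=t$. Its internal symmetry algebra $\kk$ consists of volume-preserving diffeomorphisms and chemical shifts,
\begin{equation}\label{sym}
\delta\phi^I=\xi^I(\phi),\quad \pa_I\xi^I=0,\qquad \delta\psi=f(\phi).
\end{equation}
For a superfluid at $T\neq0$, $f$ is constant. For a supersolid, in addition, $\xi$ is a translation or a rotation. Neutral fluids and solids are obtained by dropping $\psi$, and the $T=0$ superfluid by dropping the $\phi^I$. In each case the full algebra is $\g=\mathfrak{iso}(1,d)\oplus\kk$.

Let $\J$ be the jet space, whose coordinates are $x^\mu$, the fields $\phi^A=(\psi,\phi^I)$ and all their derivatives. We restrict it to the region where $\pa_\mu\phi^I\pa^\mu\phi^J$ is positive definite and $\det\pa_i\phi^I>0$. For the $T=0$ superfluid we require instead that $\pa_\mu\psi$ be timelike, with $\dot\psi>0$. All functions and forms on $\J$ are local, meaning smooth and dependent on finitely many coordinates. No bound is placed on their order.

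A Lagrangian $D$-form $L$ is invariant up to total derivatives precisely when its Euler-Lagrange form
\begin{equation}
E(L)=\frac{\delta S}{\delta\phi^A}\,\dd\phi^A\wedge\dd^Dx
\end{equation}
is $\g$-invariant. As usual for WZ terms, $L$ and the total derivatives need only exist patchwise on $\J$, provided $E(L)$ is defined everywhere. The space of WZ terms is therefore
\begin{equation}\label{Wdef}
\W=\frac{\{E(L):\ E(L)\ \text{invariant}\}}{\{E(L):\ L\ \text{invariant}\}}\,.
\end{equation}
This definition makes no reference to cosets.

\section{Coset Construction to All Orders}\label{coset}

We collect the infinitely many Goldstone fields of (\ref{sym}) into formal power series $\Phi^I(z)$ and $\Psi(z)$ in $d$ auxiliary variables, with $\det\pa_i\Phi^I(z)=1$. The role of the group manifold is played by the space $G$ of quadruples $(x,\Lambda,\Phi,\Psi)$, where $\Lambda$ is a proper orthochronous Lorentz transformation. Poincar\'e transformations act on $(x,\Lambda)$, and (\ref{sym}) acts by $\delta\Phi=\xi(\Phi)$, $\delta\Psi=f(\Phi)$. These generators span the tangent space of $G$ at every finite order in $z$. Truncating at linear order gives the group used in \cite{NPR}.

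Given a field configuration and a point of $G$ with $\Phi(0)=\phi(x)$, define dressed fields $\tilde\phi^i,\tilde\psi$, as power series in $Y=(\tau,y^i)$, by
\begin{subequations}
\begin{align}
\phi(x+\Lambda Y)&=\Phi\big(\tilde\phi(Y)\big),\\
\psi(x+\Lambda Y)&=\Psi\big(\tilde\phi(Y)\big)+\tilde\psi(Y).
\end{align}
\end{subequations}
They do not change when $\g$ acts on the fields and on $G$ simultaneously. All redundant Goldstones are removed by the inverse Higgs conditions
\begin{subequations}\label{gf}
\begin{align}
\pa_\tau\tilde\phi^i(0)&=0,\label{gf1}\\
\tilde\phi^i(0,y)&=y^i\,h(y),\qquad h(0)>0,\label{gf2}\\
\tilde\psi(0,y)&=0,\label{gf3}
\end{align}
\end{subequations}
where the series $h$ is otherwise arbitrary. We solve them in turn.

\medskip\noindent{\bf Boosts:} Condition (\ref{gf1}) says that $\Lambda^\mu{}_0$ is the fluid velocity $u^\mu$, defined by $u^\mu\pa_\mu\phi^I=0$. This fixes $\Lambda$ up to a rotation.

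\medskip\noindent{\bf Diffeomorphisms:} The map $y\mapsto y\,h(y)$ has Jacobian $h^d+h^{d-1}\,y\cdot\pa h$. Since $\Phi$ has unit Jacobian, (\ref{gf2}) requires
\begin{equation}
\Big(1+\frac1d\,y\cdot\pa_y\Big)h^d=\det\frac{\pa\phi^I(x+\Lambda Y)}{\pa y^i}\bigg|_{\tau=0}.
\end{equation}
The operator on the left multiplies terms of degree $n$ by $1+n/d$, so there is a unique solution with $h(0)>0$. The map $y\mapsto y\,h(y)$ is then invertible, and (\ref{gf2}) determines a unique $\Phi$, which is volume preserving.

\medskip\noindent{\bf Chemical shifts:} Condition (\ref{gf3}) reads $\Psi(y\,h(y))=\psi(x+\Lambda Y)|_{\tau=0}$ and determines $\Psi$.

\medskip
Let $\Sigma$ be the set of series $(\tilde\phi,\tilde\psi)$ obeying (\ref{gf}). The leftover rotation acts by $\Lambda\to\Lambda R$, $\Phi\to\Phi\circ R$, $\Psi\to\Psi\circ R$, and rotates the dressed fields as tensors. It is the unbroken $SO(d)$. We have shown that, at each order in derivatives,
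\begin{equation}\label{split}
\J=(G\times\Sigma)/SO(d),
\end{equation}
with $\g$ acting on $G$ alone. The exactly invariant Lagrangians are thus $\dd^Dx$ times the rotationally invariant functions of the Taylor coefficients left free by (\ref{gf}). The lowest coefficients are $h(0)=b^{1/d}$, where $b^2=\det\pa_\mu\phi^I\pa^\mu\phi^J$, and $\pa_\tau\tilde\psi(0)=u^\mu\pa_\mu\psi$. These are the two building blocks found in \cite{NPR}.

The other media require small changes. If $f$ is constant, so is $\Psi$, and (\ref{gf3}) becomes $\tilde\psi(0)=0$. For solids and supersolids $\Phi$ is a Euclidean motion. We then replace (\ref{gf2}) by the conditions that $\tilde\phi(0)=0$ and that $\pa_i\tilde\phi^j(0)$ be symmetric and positive, which the polar decomposition solves uniquely. For the $T=0$ superfluid the boost is fixed by $\pa_i\tilde\psi(0)=0$, with $\pa_\tau\tilde\psi(0)>0$. In every case (\ref{split}) holds, and $\Sigma$ is a \emph{convex} set containing the rotationally invariant equilibrium point.

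The Maurer-Cartan forms of the Poincar\'e factor are $e^a=(\Lambda^{-1}\dd x)^a$, the boost forms $\kappa^i=(\Lambda^{-1}\dd\Lambda)^i{}_0$, and the rotation forms $(\Lambda^{-1}\dd\Lambda)^i{}_j$. The internal ones are the Taylor coefficients of the series $\omega^i(z)$ and $a(z)$ defined by
\begin{equation}
\dd\Phi^I=\omega^i\,\pa_i\Phi^I,\qquad a=\dd\Psi-\omega^i\,\pa_i\Psi ,
\end{equation}
where $\dd$ acts at fixed $z$. Differentiating these relations and $\det\pa\Phi=1$ gives
\begin{equation}\label{MC}
\dd\omega^i=\omega^j\wedge\pa_j\omega^i,\quad \dd a=\omega^j\wedge\pa_ja,\quad \pa_i\omega^i=0 .
\end{equation}
The invariant forms on $G$ are the polynomials in all these one-forms with constant coefficients. We write $H^n(\kk)$ for the cohomology of the polynomials in the internal forms alone, and $N_n$ for its dimension.

\section{Completeness of the Construction}

We now show that every element of $\W$ comes from a closed invariant $(D+1)$-form on $G/SO(d)$.

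A form on $\J$ has type $(r,m)$ if it contains $r$ factors $\dd x^\mu$ and $m$ contact forms $\theta^A_M=\dd\phi^A_M-\phi^A_{M\mu}\dd x^\mu$, where $M$ is a symmetric multi-index of derivatives. The exterior derivative splits as $\dd=\dd_H+\dd_V$, with the two pieces raising $r$ and $m$ respectively. The action of $\g$ preserves the type.

We use the following standard result \cite[Ch.~4]{Anderson}. Contract a form $\alpha$ having $m\geq1$ with an arbitrary field variation $X^A$. The outcome can be written uniquely as $\sum_M\pa_M[X^AQ^M_A(\alpha)]$, with $\pa_M$ a total derivative. Define
\begin{align}
I\alpha&=\frac1m\,\theta^A\wedge Q_A(\alpha),\\
\K\alpha&=\frac1m\sum_M c_M\,\pa_M\big[\theta^A\wedge Q_A^{M\mu}(\iota_\mu\alpha)\big],
\end{align}
where $c_M=(|M|+1)/(D-r+|M|+1)$ and $\iota_\mu$ removes a $\dd x^\mu$. Then
\begin{subequations}\label{hom}
\begin{align}
\alpha&=\dd_H\K\alpha+\K\dd_H\alpha &&(r<D),\\
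\alpha&=\dd_H\K\alpha+I\alpha &&(r=D).
\end{align}
\end{subequations}
Moreover $I^2=I$, $I\dd_H=0$, and $E(L)=I\dd_VL$.

For our symmetries, $I$ and $\K$ send invariant forms to invariant forms. Poincar\'e covariance is manifest. An internal transformation commutes with total derivatives and multiplies $X^A$ and $\theta^A$ by the same Jacobian matrix, without differentiating them. By uniqueness, $Q_A^M$ transforms with the inverse matrix, and the two matrices cancel.

Now associate with a closed invariant $(D+1)$-form $\alpha=\alpha^{D,1}+\alpha^{D-1,2}+\dots$ the invariant form $I\alpha^{D,1}$. Patchwise $\alpha=\dd\beta$, so $I\alpha^{D,1}=E(\beta^{D,0})$. If $\beta$ is invariant, so is the Lagrangian $\beta^{D,0}$. We thus have a map from the cohomology of invariant forms to $\W$.

\medskip\noindent{\bf The map is onto:} Given an invariant $E(L)$, set $\alpha^{D,1}=E(L)$ and, recursively, $\alpha^{r-1,m+1}=-\K\dd_V\alpha^{r,m}$. Patchwise $E(L)$ differs from $\dd_VL$ by a $\dd_H$-exact form, so $I\dd_VE(L)=0$. Then (\ref{hom}) gives $\dd_H\alpha^{r-1,m+1}=-\dd_V\alpha^{r,m}$ for $r=D$. Each such equation implies $\dd_H\dd_V\alpha^{r-1,m+1}=0$, and hence the next one. The last reads $\dd_V\alpha^{0,D+1}=0$. So $\alpha$ is closed and invariant.

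\medskip\noindent{\bf The map is one-to-one:} Suppose $I\alpha^{D,1}=E(L)$ with $L$ invariant, and subtract $\dd L$ from $\alpha$. The leading component is now annihilated by $I$, so it is removed by subtracting $\dd\K\alpha^{D,1}$. The next component is then $\dd_H$-closed and is removed in the same way. After $D$ steps only a $\dd_H$-closed component with $r=0$ is left, and it vanishes by (\ref{hom}). So $\alpha$ has an invariant primitive.

\medskip
Finally, shrink $\Sigma$ linearly to the equilibrium point. This contraction commutes with $\g$ and with $SO(d)$, so the associated de Rham homotopy preserves invariance.\footnote{For the same reason, nothing changes if the effective theory is defined only on a convex, rotationally invariant neighborhood of equilibrium in $\Sigma$.} By (\ref{split}) we may therefore replace $\J$ with $G/SO(d)$:
\begin{equation}\label{complete}
\W=H^{d+2}\big(\g,\mathfrak{so}(d)\big).
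\end{equation}
The right-hand side is the cohomology of those polynomials in the Maurer-Cartan forms that are invariant under the unbroken rotations and have no component along them.

The Poincar\'e factor can be dealt with once and for all. Its cohomology relative to $\mathfrak{so}(d)$ has the basis
\begin{equation}\label{poinc}
1,\quad v=\kappa^1\wedge\dots\wedge\kappa^d,\quad V=\dd^Dx,\quad v\wedge V .
\end{equation}
To see this, note that $\dd$ preserves the number $p$ of factors $e^a$. At fixed $p$ we have the cohomology of the Lorentz algebra with coefficients in antisymmetric $p$-tensors. For a semisimple algebra, both absolute and relative cohomology vanish on nontrivial finite-dimensional irreducible representations \cite{Fuks,BW}. For $d\geq2$ this leaves $p=0$ and $p=D$. The only rotationally invariant products of the $\kappa^i$ are $1$ and $v$, which gives (\ref{poinc}). For $d=1$ it follows directly from $\dd\kappa=0$ and $\dd e^\pm=\mp\kappa\wedge e^\pm$, with $e^\pm=e^0\pm e^1$.

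Filtering (\ref{complete}) by the number of $e$'s and $\kappa$'s gives the Hochschild-Serre spectral sequence of the ideal $\kk$ \cite{Fuks,BW}. Since $\g$ acts trivially on $H^*(\kk)$, its second page is the tensor product of (\ref{poinc}) with $H^*(\kk)$. Collecting the terms of degree $d+2$,
\begin{equation}\label{bound}
\dim\W\leq N_{d+2}+N_2+N_1+\delta_{d,1}.
\end{equation}
For $d=1$ there are no rotations to couple the two factors. The cohomology is then exactly the tensor product.

\section{Fluids in $D\geq3$}\label{fluids}

To use (\ref{bound}) we need the cohomology of (\ref{MC}) for $d\geq2$. We call the Taylor coefficients of $\omega^i$ and $a$ ghosts, and regard $\pa_i$ as the derivation that adds an index to a ghost. Introduce anticommuting symbols $\dd z^i$ and set
\begin{equation}
\delta=\dd z^i\,\pa_i,\qquad \iota=\dd z^i\,\frac{\pa}{\pa\omega^i(0)} .
\end{equation}
From (\ref{MC}) one finds $[\iota,\dd]=\delta$ and $[\iota,\delta]=0$, so that $e^{\iota}\dd=(\dd+\delta)e^{\iota}$. A closed $n$-form $\alpha$ therefore gives a solution of the descent equations,
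\begin{equation}\label{descent}
(\dd+\delta)\sum_p\alpha_p=0,\qquad \alpha_p=\frac{\iota^p\alpha}{p!},
\end{equation}
where $\alpha_p$ has $p$ factors $\dd z$ and $q=n-p$ ghosts.

Because of the constraint $\pa_i\omega^i=0$, the usual algebraic Poincar\'e lemma does not apply to $\delta$. The following substitute does:
\begin{equation}\label{lemma}
H^p(\delta)=0\qquad\text{for}\quad p<d,\quad q\geq2 .
\end{equation}

To prove it, let $P=\mathbb R[\pa_1,\dots,\pa_d]$ be the span of the derivatives of one unconstrained function, such as $a$, and let $P'$ be the span of the derivatives of the $\omega^i$. The constraint is expressed by the exact sequence
\begin{equation}\label{res}
0\to P\to P^{\oplus d}\to P'\to0,
\end{equation}
whose first map sends $1$ to $(\pa_1,\dots,\pa_d)$. Expressions with $q$ ghosts form a direct summand of $(P\oplus P')^{\otimes q}$, so it is enough to consider tensor products.

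Let $U$ be any space on which the $\pa_i$ act. Integration by parts writes each element of $P\otimes U$ uniquely as a sum of total derivatives of elements of $1\otimes U$. The $\delta$-complex of $P\otimes U$ is thus a free Koszul complex, with cohomology zero for $p<d$ and $U$ for $p=d$. Tensor (\ref{res}) with $U$ and take the long exact sequence in cohomology. It gives $H^p(P'\otimes U)=0$ for $p<d-1$, and
\begin{equation}
H^{d-1}(P'\otimes U)=\bigcap_i\ker\pa_i\big|_U=H^0(U).
\end{equation}
For $q\geq2$, $U$ itself contains a factor $P$ or $P'$. Since $0<d-1$, the vanishing statements just obtained give $H^0(U)=0$. This proves (\ref{lemma}).

In a solution of (\ref{descent}), the component with the largest $p$ is $\delta$-closed. If it equals $\delta\beta$, we remove it by subtracting $(\dd+\delta)\beta$, which changes $\alpha_0=\alpha$ at most by an exact form. By (\ref{lemma}), $\alpha$ is therefore exact as soon as the components with $p=d$ or $q\leq1$ can be removed.

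These components are fixed by invariant theory. The subalgebra $\mathfrak{sl}(d)\subset\kk$ acts trivially on cohomology and completely reducibly on forms, so we may take $\alpha$ to be $SL(d)$ invariant. Every $SL(d)$ invariant of vectors and covectors is a polynomial in their contractions, in determinants of $d$ vectors, and in determinants of $d$ covectors \cite{Weyl}. There are four degrees to consider.

\medskip\noindent$\boldsymbol{n=1}$: The only invariant ghost is $a(0)$, which is not closed.

\medskip\noindent$\boldsymbol{n=2}$: The component $\alpha_2$ contains no ghosts and vanishes unless $d=2$. In that case we cancel it by subtracting from $\alpha$ a multiple of the closed form $\omega^1(0)\wedge\omega^2(0)=\dd\phi^1\wedge\dd\phi^2$. Then $\alpha_1$ contains no undifferentiated $\omega$. The only invariant of this kind is $\dd z^i\pa_ia=\delta a$, which is removable.

\medskip\noindent$\boldsymbol{n=d+1}$: We need this degree only for the neutral fluid. There $\alpha_d$ is linear in the coefficients of $\omega$. The only candidate invariant is $\pa_i\omega^i=0$, so $\alpha_d=0$.

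\medskip\noindent$\boldsymbol{n=d+2}$: Here $\alpha_d$ is $\dd^dz$ times an invariant bilinear in the ghosts, with no undifferentiated $\omega$. Modulo total derivatives we can move all derivatives onto one factor, and by complete reducibility we can keep the expression invariant. It is then a polynomial in a \emph{single} covector $\pa_i$, so no determinant of covectors can occur. A contraction of $\pa_i$ with either $\omega^i$ vanishes, after an integration by parts if necessary. This leaves $a\wedge a=0$ and, for $d=2$, $\omega^1\wedge\omega^2$. The latter has no derivatives. It is absent from $\alpha_d$, and integrating by parts cannot produce it because it preserves the number of derivatives. So $\alpha_d$ is $\delta$-exact.

\medskip
For both charged and neutral fluids we have found
\begin{equation}\label{betti}
N_1=N_{d+2}=0,\qquad N_2\leq\delta_{d,2},
\end{equation}
and for neutral fluids also $N_{d+1}=0$. By (\ref{bound}), there is no WZ term for $d\geq3$, and at most one for $d=2$.

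For $d=2$ the candidate is the closed form
\begin{equation}\label{hall}
\dd\phi^1\wedge\dd\phi^2\wedge\kappa^1\wedge\kappa^2 .
\end{equation}
To check that it is not exact, give weight $1-n$ to the $n$th Taylor coefficients of $\omega$, weight $-n$ to those of $a$, and weight zero to the Poincar\'e forms. The weight is preserved by $\dd$, and (\ref{hall}) has the maximal value, two. A primitive can thus be taken to be $\dd\phi^1\wedge\dd\phi^2\wedge\gamma$, with $\gamma$ a rotationally invariant one-form of weight zero. There are three of these: $e^0$, $a(0)$, and the difference of the spacetime and internal rotation forms. Only the derivative of the last contains $\kappa^1\wedge\kappa^2$. It also contains the product of the two shear components of $\pa_i\omega^j(0)$, which nothing else can cancel. Hence
\begin{equation}
\dim\W=\begin{cases}1,&D=3,\\0,&D\geq4\end{cases}\qquad\text{(fluids)}.
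\end{equation}

The form (\ref{hall}) is the Hall viscosity term of \cite{GS,DNPR}, which is therefore unique to all orders. In $D\geq4$, every invariant fluid action is the integral of a function of the building blocks of Sec.~\ref{coset}.\footnote{Chern-Simons terms for $\hat A=\dd\psi+(u\cdot\pa\psi)\,u_\mu\dd x^\mu$ in odd $D$ (compare \cite{DHN}) are no exception. Dropping $\dd\psi$ changes them by a total derivative and makes them exactly invariant.}

\section{The $(1+1)D$ Tower}

For $d=1$ the constraint leaves $\omega=\dd\phi$. With $\Psi_n=\pa_z^n\Psi(0)$, the remaining internal forms are
\begin{equation}
a_n=\dd\Psi_n-\Psi_{n+1}\dd\phi,\qquad \dd a_n=\omega\wedge a_{n+1}.
\end{equation}
Thus $\dd=\omega\wedge\pa$, and $\pa$ annihilates no polynomial in the $a_n$ except constants. In positive degree the cohomology is then $\omega$ times the polynomials in the $a_n$ modulo total derivatives.

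The only linear class is $a_0$. Quadratic expressions correspond to antisymmetric polynomials in two momenta, and discarding total derivatives sets $k_1=-k_2=k$. What remains are the odd polynomials in $k$, with $a_n\wedge a_{n+1}$ corresponding to $\pm2k^{2n+1}$. So $H^1$ is spanned by $\omega$, $H^2$ by $\omega\wedge a_0$, and $H^3$ has the basis
\begin{equation}\label{H3}
\omega\wedge a_n\wedge a_{n+1}=\dd\big(\Psi_{n+1}\,\dd\phi\wedge\dd\Psi_n\big),\quad n\geq0 .
\end{equation}

To obtain explicit Lagrangians, define
\begin{equation}
\D=\frac{\pa^\mu\phi\,\pa_\mu}{\pa^\nu\phi\,\pa_\nu\phi}\,,\qquad \D\phi=1 .
\end{equation}
Both $\Psi_n$ and $\D^n\psi$ are scalars that shift by $f^{(n)}(\phi)$, so their difference is invariant. The two-forms $\dd\phi\wedge\dd\Psi_n$ and $\dd\phi\wedge\dd\D^n\psi$ are closed and invariant. Replacing $\Psi_n$ by $\D^n\psi$ therefore changes (\ref{H3}) only by the derivative of an invariant form. Combining with (\ref{poinc}), a basis of WZ terms for the charged fluid consists of
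\begin{equation}\label{tower}
\mathcal L_n=(\D^{n+1}\psi)\,\epsilon^{\mu\nu}\pa_\mu\phi\,\pa_\nu\D^n\psi,\qquad n\geq0,
\end{equation}
together with
\begin{equation}\label{three}
\psi\,\epsilon^{\mu\nu}\pa_\mu\phi\,\pa_\nu\eta,\qquad\phi,\qquad\eta,
\end{equation}
where $\eta$ is the rapidity of $u^\mu$. The neutral fluid has only the last two.

As a direct check, the variation of (\ref{tower}) under a chemical shift is
\begin{equation}
\delta\mathcal L_n=\pa_\mu\big[f^{(n)}(\phi)\,\epsilon^{\mu\nu}\pa_\nu\D^n\psi\big].
\end{equation}
The term $\mathcal L_0$ is the one found in \cite{DHN,NPR}. For $n\geq1$ the variation vanishes when $f$ is linear, which is why the truncated coset does not see these terms as WZ terms. They are all exactly Lorentz invariant, so the uniqueness found in \cite{NPR} is special to terms with one derivative per field. The first term in (\ref{three}) is listed in \cite{DNPR} as respecting only linear chemical shifts. Its variation $f(\phi)\,\dd\phi\wedge\dd\eta$ is in fact exact for every $f$.

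The new terms have a simple physical effect. Consider a theory even in $\psi$ and expand around zero chemical potential, $\psi=0$, $\phi=x$. By (\ref{gf3}), an exactly invariant term quadratic in $\psi$ has a time derivative on each factor. If $c_n\mathcal L_n$ is the first member of the tower present, the leading quadratic Lagrangian is $\frac12\chi\dot\psi^2-c_n\,\pa_x^{n+1}\psi\,\pa_x^n\dot\psi$, where $\chi$ is the susceptibility and $\epsilon^{01}=1$. The charge mode then has frequency $-2c_nk^{2n+1}/\chi$ at small $k$. Without the tower it would not propagate at any order.

\section{Superfluids}

At $T=0$ the internal algebra is $\mathbb R$, and the cohomology is the product of (\ref{poinc}) with $\{1,\dd\psi\}$. The WZ terms are the tadpole $\mathcal L=\psi$ and, in $D=2$ only, $\mathcal L=\eta$.

At $T\neq0$, $\kk$ is the direct sum of $\mathbb R$ and the algebra of the neutral fluid. For $d=1$ this gives the three terms (\ref{three}) and the tadpole $\psi$. For $d\geq2$, the neutral-fluid results (\ref{betti}) and $N_{d+1}=0$ imply
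\begin{equation}
N_1=1,\qquad N_2\leq\delta_{d,2},\qquad N_{d+2}=0 .
\end{equation}
The bound (\ref{bound}) is saturated by the tadpole and, for $d=2$, by (\ref{hall}). The latter is nontrivial by the same weight argument as before. The tadpole is independent of it and of all exactly invariant Lagrangians, because those give $\delta S/\delta\psi=0$ on the equilibrium configuration.

\section{Solids and Supersolids}\label{solids}

For a solid $\Phi(z)=\phi+Rz$, and $G/SO(d)$ is parametrized by $\phi^I$ and the Poincar\'e element $(x,\Lambda R^{-1})$. The invariant forms are the polynomials in $\dd\phi^I$ and in the Maurer-Cartan forms of this element that are invariant under internal rotations. These rotations act trivially on the cohomology of the Poincar\'e algebra. Hence
\begin{equation}
H^*\big(\g,\mathfrak{so}(d)\big)=H^*\big(\mathfrak{iso}(1,d)\big)\otimes\{1,\dd^d\phi\}.
\end{equation}
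By the argument below (\ref{poinc}), the first factor is $H^*(\mathfrak{so}(1,d))\otimes\{1,V\}$. The cohomology of $\mathfrak{so}(1,d)$ is an exterior algebra with generators of degrees $3,7,\dots,4\lfloor d/2\rfloor-1$, and one more of degree $d$ when $d$ is odd \cite{Fuks}. The number of WZ terms for a solid is thus the coefficient of $t^{d+2}$ in
\begin{equation}\label{gen}
(1+t^{d+1})\,(1+t^d)^{\sigma}\prod_{j=1}^{\lfloor d/2\rfloor}(1+t^{4j-1}),
\end{equation}
where $\sigma=1$ for even $d$ and $\sigma=2$ for odd $d$. For a supersolid, $\dd\psi$ supplies a further factor $1+t$.

In $D=2,3,4$ this gives $2,0,0$ for solids and $4,2,1$ for supersolids. These are the numbers found by computer in \cite{DNPR}, and (\ref{complete}) shows that those lists are complete. Above $D=2$, the first WZ term for a solid occurs in $D=6$. It comes from $\mathrm{tr}\,(g^{-1}\dd g)^7$ with $g=\Lambda R^{-1}$.

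\section{The $(3+1)D$ Anomaly}

Four-dimensional fluids have no WZ term, but one might still hope to describe the anomaly by weakening (\ref{sym}) or by changing variables. In this section we drop all assumptions about the fields and their internal symmetries.

In a background gauge field, non-dissipative first-order hydrodynamics in the Landau frame reads \cite{SS}
\begin{subequations}\label{hydro}
\begin{gather}
\pa_\mu T^{\mu\nu}=F^{\nu\lambda}J_\lambda,\qquad \pa_\mu J^\mu=C\,E^\mu B_\mu,\\
T^{\mu\nu}=w\,u^\mu u^\nu+p\,\eta^{\mu\nu},\\
J^\mu=n\,u^\mu+\xi_\Omega\,\Omega^\mu+\xi_B\,B^\mu .
\end{gather}
\end{subequations}
Here $w=Ts+\mu n$, $E^\mu=F^{\mu\nu}u_\nu$, $B^\mu=\epsilon^{\mu\nu\rho\sigma}u_\nu\pa_\rho A_\sigma$, $\Omega^\mu=\epsilon^{\mu\nu\rho\sigma}u_\nu\pa_\rho u_\sigma$, and $\epsilon^{0123}=1$. Let $\rho=n/w$. The most general coefficients allowed by the second law are \cite{SS,NO,Banerjee}, in the form given in \cite{GLR},
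\begin{subequations}\label{xi}
\begin{align}
\xi_\Omega={}&\tfrac12C\mu^2\big(1-\tfrac23\mu\rho\big)+2\gamma_1\mu T(1-\mu\rho)\nonumber\\
&+\gamma_2T^2(1-2\mu\rho)-2\gamma_3T^3\rho,\\
\xi_B={}&C\mu\big(1-\tfrac12\mu\rho\big)+2\gamma_1T(1-\mu\rho)-\gamma_2T^2\rho,
\end{align}
\end{subequations}
with constant $\gamma_i$. The current obtained by varying an action is not $J^\mu$ but the consistent current \cite{BZ},
\begin{equation}\label{cons}
j^\mu=J^\mu+\tfrac13C\,\epsilon^{\mu\nu\rho\sigma}A_\nu\pa_\rho A_\sigma,
\end{equation}
whose divergence is $\frac13C\,E^\mu B_\mu$.

By an \emph{ordinary action} for (\ref{hydro}) near a given equilibrium state we mean a local functional $S[\varphi,A]$, of any fields $\varphi$, with three properties.
\begin{enumerate}
\item It has an equilibrium solution at $A=0$, and its expansion in fluctuations around this solution is translation invariant, up to total derivatives.
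\item For plane-wave sources with generic small momenta, its field equations have plane-wave solutions through second order in $A$. This is automatic if the kinetic operator is invertible at generic momenta.
\item On these solutions, $\delta S/\delta A_\mu$ agrees with the hydrodynamic response (\ref{cons}) through first order in the momenta.
\end{enumerate}

\noindent{\bf Reciprocity:} Collect the fluctuations of $\varphi$ and the source $A$ into $Z$. Write the quadratic and cubic parts of $S$ as $\frac12Z\cdot S_2Z$ and $\frac16S_3(Z,Z,Z)$, with $S_2$ and $S_3$ symmetric. Take three sources $\varepsilon_ae^{ip_a\cdot x}$ with $p_1+p_2+p_3=0$, and let $Z_a$ be the corresponding linear solutions. Let $Z_{12}$ and $j_{12}$ be the parts of the solution and of the current that are bilinear in the first two sources.

By the field equations, $S_2Z_{12}+S_3(Z_1,Z_2,\cdot\,)$ has only an $A$ component, equal to $j_{12}$. Contract this expression with $Z_3$. The term $Z_{12}\cdot S_2Z_3$ vanishes, because $S_2Z_3$ has only an $A$ component and $Z_{12}$ has none. We are left with
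\begin{equation}\label{recip}
\varepsilon_3\cdot j_{12}=S_3(Z_1,Z_2,Z_3),
\end{equation}
which is symmetric under all permutations of $1,2,3$.

The same symmetry must then hold for the hydrodynamic response, through first order in the momenta. At each order that response is a rational function, whose denominators come from the linearized ideal equations at $p_1$, $p_2$ and $p_1+p_2$. These equations are invertible at zero spatial momentum and nonzero frequency. By continuity, we may test the symmetry there.

\medskip\noindent{\bf Uniform electric fields:} Take $A_0=0$ and $\vec A=\vec A(t)$. The anomaly vanishes, so $J^0$ is constant, and the momentum equation integrates to $T^{0i}=-J^0A_i$. The thermodynamic variables change only at order $A^2$. The fluid velocity is therefore
\begin{equation}
\vec v=-\rho\,\vec A+O(A^3).
\end{equation}
To quadratic order, $\vec B=\vec v\times\pa_t\vec A$ and $\vec\Omega=\vec v\times\pa_t\vec v$. Substituting in (\ref{cons}),
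\begin{gather}
\vec\jmath=-n\rho\,\vec A+\Ob\,\vec A\times\pa_t\vec A+O(A^3),\\
\Ob=\tfrac13C-\rho\,\xi_B+\rho^2\xi_\Omega .\label{Odef}
\end{gather}
For sources $\vec\varepsilon_ae^{-i\nu_at}$ this gives
\begin{equation}
\varepsilon_3\cdot j_{12}=i\,\Ob\,(\nu_1-\nu_2)\,(\vec\varepsilon_1\times\vec\varepsilon_2)\cdot\vec\varepsilon_3 .
\end{equation}
The three cyclic permutations of this expression add up to zero, whereas (\ref{recip}) requires them to be equal. An ordinary action can exist only if $\Ob=0$.

\medskip
Inserting (\ref{xi}) in (\ref{Odef}) and using $1-\mu\rho=Ts/w$, we obtain
\begin{equation}\label{cubic}
\Ob=\frac{T^3}{w^3}\Big[\frac C3s^3-2\gamma_1ns^2+2\gamma_2n^2s-2\gamma_3n^3\Big].
\end{equation}
Unless all four constants vanish, the bracket is zero for at most three values of $n/s$. \emph{At nonzero temperature, the equations (\ref{hydro}) therefore have no ordinary action on any range of states in which $n/s$ varies, unless $C=\gamma_1=\gamma_2=\gamma_3=0$.} In a state with $n=0$ one does not even need (\ref{xi}), since there $\Ob=C/3$ for any transport coefficients.

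This result is consistent with the known constructions. The obstruction vanishes at $T=0$, where variational principles exist \cite{MAN,AC}. It is proportional to a frequency, so it does not affect equilibrium partition functions \cite{Banerjee}. Schwinger-Keldysh actions \cite{HLR,GLR} are not subject to (\ref{recip}), because they vary one source and drive the fluid with another. The non-barotropic functional of \cite{Wiegmann} leads to equations different from (\ref{hydro}) and (\ref{xi}), in which entropy is not conserved.

\section{Outlook}

The coset construction with the full symmetry group produces every local invariant action for the media considered here. The exactly invariant terms are functions on $\Sigma$, and the remaining terms are counted in Table~\ref{tab}. The four-dimensional anomaly term sought in \cite{NPR,DNPR} does not exist at nonzero temperature, and (\ref{cubic}) shows that relaxing the internal symmetries cannot restore it. The difficulty met in \cite{HLR} for one action is thus shared by all single-copy actions.

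Two questions remain outside our analysis. The first concerns terms that are invariant only on shell, such as the superfluid term of \cite{GRS} when written in terms of $\psi$. Classifying these requires cohomology modulo the equations of motion. The second is the extension of (\ref{cubic}) to higher even dimensions, where the natural test is the permutation symmetry of the $(D/2+1)$-point function of the current.

\end{document}
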